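\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uB}{\underline{B}}

\begin{document}

\title[Critical chaos under changes of variable]{On the Fourier Coefficients of Critical Gaussian Multiplicative Chaos under Changes of Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be critical Gaussian multiplicative chaos on the unit interval. Arguin and Hamdan showed that its Fourier coefficients are $o((\log n)^{-\alpha})$ in probability for $\alpha<1/4$. We show that almost surely, this decay holds for every $\alpha<1/2$ and for all images of $\mu$ under analytic diffeomorphisms simultaneously. All $C^\infty$ images are Rajchman, but with no common rate. Over $C^r$ images, the largest upper limit of the coefficients is exactly $\frac2\pi\arcsin(r^{-1/2})\,\mu([0,1])$. These statements rest on an asymptotic formula, with its constant, for the largest $n$-th coefficient over a smoothness class.
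\end{abstract}

\maketitle

\section{Introduction}

Gaussian multiplicative chaos (GMC), introduced by Kahane \cite{Kahane}, is the random measure obtained by exponentiating a logarithmically correlated Gaussian field. Let $X$ be a $\star$-scale invariant field on $[0,1]$ with cut-off approximations $X_t$, as defined in Section \ref{sec:prelim}. At the critical parameter $\sqrt2$, the chaos is the limit in probability
\[
\mu(\dd x)=\lim_{t\to\infty}\sqrt t\,e^{\sqrt2X_t(x)-t}\,\dd x
\]
constructed in \cite{DRSV1,DRSV2}. It has no atoms, yet it lives on a set of dimension zero. Its Fourier coefficients $c_n=\int e^{inx}\mu(\dd x)$ therefore cannot decay like a power of $n$.

\subsection{Harmonic analysis of critical chaos}
A measure is \emph{Rajchman} if its Fourier coefficients tend to zero. Garban and Vargas \cite{GV} proved that subcritical chaos has this property and asked about the critical case. Arguin and Hamdan \cite{AH} obtained the first result there: $(\log n)^\alpha c_n\to0$ in probability for $\alpha<1/4$.

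Cai, Chen, Fang and Guo \cite{CCFG1} then proved the almost sure Rajchman property on the circle. For $\star$-scale invariant fields in any dimension, Wong \cite{Wong} showed that $\sqrt{\log n}\,c_n$ is tight, and that $(\log n)^\alpha c_n\to0$ almost surely for $\alpha<1/2$. The sharpest results are those of \cite{CCFG2}, on the circle. There $\sqrt{\log n}\,c_n$ converges in law to a Cauchy mixture. Moreover, for regular gauges $H$, the upper limit of $\sqrt{\log n}\,|c_n|/H(\log\log n)$ is almost surely $0$ or $\infty$ according as $\int^\infty\dd x/H(x)$ converges or diverges.

All of this concerns one fixed coordinate. We ask how much of the decay holds in every coordinate at once, including coordinates chosen after seeing $\mu$. This amounts to a uniform van der Corput lemma for $\mu$; see \cite{ACWW} for such a lemma for self-similar measures. Some smoothness should be needed, since Kaufman \cite{Kaufman} showed that $C^1$ maps can send very thin sets to Kronecker sets.

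\subsection{Main results}
A \emph{phase} is a $C^1$ function $\varphi:[0,1]\to\R$ with $\varphi'>0$. The image of $\mu$ under $\varphi$ has Fourier coefficients
\[
c_n(\varphi)=\int_0^1e^{in\varphi(x)}\mu(\dd x).
\]
A phase is \emph{Gevrey} if $\|\varphi^{(j)}\|_\infty\le(Cj^C)^j$ for some $C$ and all $j\geq1$. Real-analytic phases are Gevrey. For non-integer $r$, $C^r$ denotes the H\"older class. We write $\|\mu\|=\mu([0,1])$ and
\[
\Lambda(x)=\tfrac2\pi\arcsin\sqrt x .
\]

\begin{theorem}\label{thm:main}
Let $H:[0,\infty)\to(0,\infty)$ be nondecreasing, with $\int_0^\infty\dd x/H(x)<\infty$. The following statements hold on one event of probability one.
\begin{enumerate}
\item[(i)] Every Gevrey phase satisfies
\[
c_n(\varphi)=o\bigg(\frac{H(\log\log n)}{\sqrt{\log n}}\bigg).
\]
In particular, $(\log n)^\alpha c_n(\varphi)\to0$ for all $\alpha<1/2$.
\item[(ii)] Every $C^\infty$ phase satisfies $c_n(\varphi)\to0$. However, for each positive sequence $\delta_n\to0$, some $C^\infty$ phase has $\limsup_n|c_n(\varphi)|/\delta_n=\infty$.
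\item[(iii)] For every real $r\geq1$,
\[
\max_{\varphi\text{ a $C^r$ phase}}\ \limsup_{n\to\infty}|c_n(\varphi)|=\frac2\pi\arcsin\Big(\frac1{\sqrt r}\Big)\|\mu\| .
\]
\end{enumerate}
\end{theorem}

The case $\varphi(x)=x$ of (i) contains the theorem of \cite{AH}, and has the almost sure rate found on the circle in \cite{CCFG2}. Part (iii) says, for instance, that a $C^2$ change of variable can make the coefficients return to half of the total mass infinitely often, and that no larger fraction is possible.

The underlying result is an asymptotic formula for a whole smoothness class. For $r>1$ and $j=\lceil r\rceil-1$, let
\[
[\varphi]_r=\sup_{x\neq y}\frac{|\varphi^{(j)}(x)-\varphi^{(j)}(y)|}{|x-y|^{r-j}},
\]
with $[\varphi]_r=\infty$ if $\varphi^{(j)}$ does not exist. Let $\kappa>1$, and let $L:(1,\infty)\to[1,\infty]$ be nondecreasing and not identically infinite. Define
\[
\Phi(\kappa,L)=\big\{\varphi:\ \kappa^{-1}\le\varphi'\le\kappa,\ \ [\varphi]_r\le(rL(r))^r\text{ for all }r>1\big\}
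\]
and, for large $t$,
\[
s_L(t)=\inf_{r>1}\Big(\frac tr+\log L(r)\Big),\qquad
\Psi(t)=\Lambda\Big(\frac{s_L(t)}t\Big)+\frac{2\log t}{\sqrt{\pi t}} .
\]
The function $s_L$ is nondecreasing, and $s_L(t)/t$ is nonincreasing with limit less than $1$.

\begin{theorem}\label{thm:sharp}
For every $\kappa$ and $L$ as above,
\[
\frac1{\Psi(\log n)}\sup_{\varphi\in\Phi(\kappa,L)}|c_n(\varphi)|\longrightarrow\|\mu\|
\]
in probability as $n\to\infty$. The convergence is almost sure if
\begin{equation}\label{eq:test}
\int_1^\infty\frac{\dd t}{t\sqrt{1+s_L(t)}}<\infty .
\end{equation}
\end{theorem}

For the analytic and Gevrey classes $L(r)=Kr^a$, $a\ge0$, the supremum is thus asymptotic in probability to
\[
\frac{2}{\sqrt\pi}\,\|\mu\|\,\frac{\log\log n}{\sqrt{\log n}} .
\]
For $L(r)=\exp(r^a)$, $a>0$, its almost sure order is $(\log n)^{-1/(2+2a)}$, so every exponent in $(0,1/2)$ occurs.

\begin{remark}
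Condition \eqref{eq:test} is the integral test of \cite{CCFG2}, which on the circle is already sharp for $\varphi(x)=x$. We do not prove its necessity here.
\end{remark}

\subsection{Proof elements}
We begin with a heuristic for $\Psi$. Put $t=\log n$, $s=s_L(t)$ and $V_u=2u-\sqrt2X_u$. On an interval $I$ of length $e^{-s}$, the function $n\varphi$ is essentially a polynomial, and the polynomials on different intervals can be chosen freely. So there need be no cancellation between those $I$ whose mass sits in a single subinterval of length $e^{-t}$. At a point sampled from $\mu$, the path $V$ resembles a three-dimensional Bessel process, and the mass within distance $e^{-u}$ is roughly $\exp(-\inf_{v\ge u}V_v)$. By Pitman's theorem \cite{Pitman} and L\'evy's arcsine law, this infimum is the same for $u=s$ and $u=t$ with probability $\Lambda(s/t)$.

For the second term, note that a polynomial of degree about $t$ with coefficients $e^{O(t)}$ carries about $t^2$ bits. This is enough to align the $t^2$ heaviest subintervals of $I$. The $i$-th heaviest holds a fraction close to $1/(i\sqrt{\pi t})$ of the mass, and these fractions add up to $2\log t/\sqrt{\pi t}$.

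In the proof we split the chaos by a barrier placed after time $t$, whose height depends on $I$. The \emph{light} part, which never meets the barrier, cancels for all phases at once. We compute the mass of the remaining \emph{heavy} part, and then build a phase for which almost none of it cancels.

Several ingredients have precedents. Removing heavy mass and applying Bernstein's inequality over a block of frequencies is the strategy of \cite{CCFG1,CCFG2}. Estimates close to Lemmas \ref{lem:hit} and \ref{lem:second} appear in \cite{CCFG2}. A barrier near $\frac12\log t$ after time $t$ was used by Maillard and Pain \cite{MP} for branching Brownian motion. The averaging in Section \ref{sec:build} adapts the Bohr--Jessen proof of Kronecker's theorem \cite{BJ}.

\subsection{Organisation and notation}
Section \ref{sec:prelim} collects estimates on the field. Section \ref{sec:main} derives both theorems from Proposition \ref{prop:block}, which is proved in Sections \ref{sec:block} and \ref{sec:align}.

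We write $f\ll g$ for $f=O(g)$, $x_+=x\vee0$, and $\|\nu\|$ for the total mass of a measure $\nu$ on $[0,1]$. Implied constants may depend on the field and on the fixed parameters $A,\kappa,L,\theta,\gamma,\e$, except that the constant in $O(\e)$ depends on neither $\e$ nor $\gamma$. The time $t$ is always large.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Properties of $\star$-scale invariant fields}
As in \cite{AH}, let $k\in C^2(\R)$ be even, positive definite and supported in $[-1,1]$, with $k(0)=1$. Let $(X_t(x))_{t\geq0,x\in\R}$ be the continuous centered Gaussian field with
\[
\E[X_s(x)X_t(y)]=\int_0^{s\wedge t}k\big(e^u(x-y)\big)\dd u,
\]
and let $(\F_t)$ be its filtration. The increments after time $t$ are independent of $\F_t$. Their restrictions to sets at mutual distance at least $e^{-t}$ are independent. For $x\in[0,1]$, put
\[
V_t(x)=2t-\sqrt2X_t(x),\quad W_t(\dd x)=e^{t-V_t(x)}\dd x,\quad m_{s,t}(x)=\min_{s\le u\le t}V_u(x).
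\]

We use the following results of \cite{DRSV1,DRSV2}; see also \cite{Lacoin}. Almost surely, $\inf_{t,x}V_t(x)>-\infty$, $\|W_t\|\to0$, and $V_tW_t$ converges weakly to a nonzero, finite, atomless positive measure $D$. Moreover $D=\sqrt\pi\,\mu$.

Let $\I_u$ be the partition of $[0,1]$ into dyadic intervals, or \emph{cells}, of length in $[e^{-u},2e^{-u})$. Two cells of $\I_u$ are \emph{far} if they are neither equal nor adjacent. Suppose that $v\ge u$ and that each $Z_Q$, $Q\in\I_u$, is determined by $\F_v$ and the later increments over $Q$. Far cells then give conditionally independent variables, so
\begin{equation}\label{eq:var}
\operatorname{Var}\Big(\sum_QZ_Q\,\Big|\,\F_v\Big)\le3\sum_Q\operatorname{Var}(Z_Q\mid\F_v).
\end{equation}

\subsection{Brownian estimates}
Let $B$ be a Brownian motion with $B_0=0$ and $\E B_u^2=2u$, and let $\uB_{s,t}=\min_{[s,t]}B$. By Girsanov's theorem, weighting $\PP$ by $e^{t-V_t(x)}$ gives $(V_u(x))_{u\le t}$ the law of $B$. We use this fact and its conditional form whenever we take the mean of a $W_t$-integral.

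By the reflection principle, $-\uB_{0,u}$ and $B_u-\uB_{0,u}$ have the law of $|B_u|$, whose density is at most $(\pi u)^{-1/2}$. Hence, if $s\le\theta t$ with $\theta<1$, and $F\geq0$ depends only on the path up to time $s$,
\begin{equation}\label{eq:ballot}
\E[F;\,\uB_{0,t}>-A]\ll t^{-1/2}\,\E\big[F\cdot(|B_s|+A)\big].
\end{equation}
The same principle bounds the transition density of the motion killed at $0$:
\begin{equation}\label{eq:killed}
p_u(y,z)\le yz\,u^{-3/2}e^{-(y-z)^2/(4u)} .
\end{equation}
Treating $y\le2z$ and $y>2z$ separately gives $\sum_{i\ge1}p_i(y,z)\ll z+z^2$. Therefore
\begin{equation}\label{eq:green}
\sup_{y>0}\sum_{i\geq1}\E\big[e^{-(y+B_i)};\,\uB_{0,i}>-y\big]<\infty .
\end{equation}
From now on, $A$ is a positive integer.

\begin{lemma}\label{lem:hit}
Uniformly in $t\geq1$ and $b\in\R$,
\[
\PP\Big(\min_xm_{0,t}(x)>-A,\ \ V_u(x)\le b\text{ for some }u\geq t,\ x\in[0,1]\Big)\ll e^bt^{-1/2}.
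\]
\end{lemma}

\begin{proof}
We may assume $e^b\le t$. Let $u=t+i$ with $i\ge0$ an integer. For $Q\in\I_u$, let $\xi_Q$ be the supremum of $e^{-2(V_v-V_u)(x)}$ over $x\in Q$ and $v\in[u,u+1]$. It is independent of $\F_u$, and has bounded mean by scaling and the Borell--TIS inequality. If $V\le b$ somewhere during $[u,u+1]$, then $e^{2b}\sum_Q\xi_Q\sup_Qe^{-2V_u}\geq1$.

Since $k\in C^2$, the function $V_u$ is absolutely continuous, and
\[
\sum_Q\sup_Qe^{-2V_u}\le\int\big(1+2e^{-u}|V_u'|\big)e^{-V_u}\dd W_u .
\]
The centered Gaussian variable $e^{-u}V_u'(x)$ has bounded variance. It is independent of $(V_v(x))_{v\geq0}$ because $k'(0)=0$.

Now decompose the event according to the first time after $t$ at which $\min_xV\le b$. By \eqref{eq:killed}, the interval $[t,t+1]$ contributes $\ll e^{2b}t^{-3/2}$. For $i\geq1$, the interval $(u,u+1]$ contributes
\[
\ll e^{2b}\,\E\big[e^{-B_u};\,\uB_{0,t}>-A,\ \uB_{t,u}>b\big].
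\]
By the Markov property at time $t$ and \eqref{eq:green}, these terms sum to $O(e^bt^{-1/2})$.
\end{proof}

Define the good events
\begin{gather*}
\Omega_t=\big\{\tfrac13\log(1+u)-A<V_u(x)<4u+A\ \text{ for all }u\le t,\ x\in[0,1]\big\},\\
\Omega=\{\|D\|\le A\}\cap\bigcap_{t}\Omega_t .
\end{gather*}
Then $\PP(\Omega)\to1$ as $A\to\infty$. For the lower barrier, apply Lemma \ref{lem:hit} with $t=2^i$ and $b=\frac13\log(1+2t)$, and use Borel--Cantelli; a sharper barrier is given in \cite{Lacoin}. For the upper barrier, use the symmetry $X\mapsto-X$. By \eqref{eq:ballot},
\begin{equation}\label{eq:W}
\E[\|W_t\|;\Omega_t]\ll t^{-1/2}.
\end{equation}

Put $\omega=(\log t)^{2/3}$. Let $R_v$ be the set of $x$ such that $|V_u(y)-V_u(x)|>\omega$ for some $u\le v$ and some $y$ with $|y-x|\le e^{-u}$. If $Q$ is a cell of length at least $e^{-u}$, then
\begin{equation}\label{eq:regular}
W_u(Q)\geq e^{-V_u(x)-\omega}\qquad\text{for }x\in Q\setminus R_v,\ u\le v .
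\end{equation}

\begin{lemma}\label{lem:rough}
For $v\le t^4$ we have $\E\int_{R_v}(1+|V_v|)\,\dd W_v\ll t^{-10}$.
\end{lemma}

\begin{proof}
Fix $x$ and an integer $i\geq0$. On $u\in[i,i+1]$, $|y-x|\le e^{-i}$, the process $V_u(y)-V_u(x)$ has bounded variance, and its canonical metric is $\ll|u-u'|^{1/2}+e^i|y-y'|$. Weighting by $e^{v-V_v(x)}$ shifts its mean by $O(1)$. By Dudley's bound and Borell--TIS, the weighted probability that $x\in R_v$ is $\ll t^4e^{-c\omega^2}$. This is smaller than any power of $t$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Killed martingales}
Fix a time $\rho$, a cell $I$ and an $\F_\rho$-measurable level $b$, and condition on $\F_\rho$. Let $h(u,x,y)$ vanish at $y=0$ and be smooth in $(u,y)$, with derivatives of at most linear growth in $y\geq0$, uniformly in $x$. For $u\geq\rho$, set
\[
I_u=\{x\in I:m_{\rho,u}(x)>b\},\qquad Z_u=\int_{I_u}h\big(u,x,V_u(x)-b\big)W_u(\dd x).
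\]
Until $x$ leaves $I_u$, It\^o's formula gives
\[
\dd\big(e^{u-V_u}h\big)=e^{u-V_u}\big[(h_u+h_{yy})\,\dd u-\sqrt2\,(h_y-h)\,\dd X_u(x)\big].
\]
There is no jump when $x$ leaves, and the coefficients are bounded on bounded time intervals. We may therefore integrate in $x$. Thus $Z$ is a continuous semimartingale with
\begin{equation}\label{eq:ito}
\text{drift }\int_{I_u}(h_u+h_{yy})\,\dd W_u,\qquad
\frac{\dd\langle Z\rangle_u}{\dd u}\le4\int_{I_u}(h_y-h)^2e^{-V_u}\,\dd W_u .
\end{equation}
For the bracket we used $\iint f(x)f(x')k(e^u(x-x'))\,\dd x\,\dd x'\le2e^{-u}\int f^2$.

Take $\rho=t$ and $h=y$. Then
\[
\nu^{t,b}_u(\dd x)=(V_u(x)-b)\mathbf 1\{m_{t,u}(x)>b\}\,W_u(\dd x),\qquad u\geq t,
\]
is a positive measure-valued martingale. Let $\nu^{t,b}$ be its limit, which decreases with $b$. Since $\|W_u\|\to0$, we have $\nu^{t,b}\le D$, with equality on $I$ if $V_u>b$ on $I$ for all $u\geq t$. In particular $\nu^{t,b}$ has no atoms, so the convergence also holds on each cell. When $b$ is a step function, we make the definition cell by cell.

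\begin{proposition}\label{prop:exp}
Let $b$ be $\F_t$-measurable and constant on the cell $I$. Let $g:\bar I\to[-1,1]$ be continuous and deterministic, and put $\Delta=\int_Ig\,\dd(\nu^{t,b}-\nu_t^{t,b})$. Then $\E[\Delta\mid\F_t]=0$, and for $z>0$,
\[
\E[\Delta^2\mid\F_t]\le96e^{-b}W_t(I),\qquad
\PP\big(|\Delta|>W_t(I)+48e^{-b}z\mid\F_t\big)\le2e^{-z}.
\]
\end{proposition}

\begin{proof}
Let $|\lambda|\le e^b/48$ and $a=48\lambda^2e^{-b}\le|\lambda|$. Take
\[
h=\lambda g(x)y+a(1-e^{-y/2}).
\]
Then $h_{yy}=-12\lambda^2e^{-b-y/2}$ and $|h_y-h|\le|\lambda|(2+y)$. Since $(2+y)^2e^{-y/2}\le6$,
\[
h_{yy}+2(h_y-h)^2e^{-b-y}\le0 .
\]
By \eqref{eq:ito}, $e^{Z_u}$ is a supermartingale. Fatou's lemma gives
\[
\E[e^{\lambda\Delta}\mid\F_t]\le\exp\big(48\lambda^2e^{-b}W_t(I)\big).
\]
Expanding at $\lambda=0$ gives the two moment statements. Taking $\lambda=\pm e^b/48$ gives the tail bound.
\end{proof}

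\begin{lemma}\label{lem:second}
Uniformly in $0\le\rho\le t$ and $j\geq-A$,
\[
t\sum_{I\in\I_\rho}\E\Big[W_t\big(I\cap\{m_{0,\rho}>-A,\ m_{\rho,t}>j\}\big)^2\Big]\ll(1+|j|)e^{-j}\,\frac{\log(2+\rho)}{\sqrt{1+\rho}} .
\]
\end{lemma}

\begin{proof}
Take $b=j-1$ and $h=\mathbf 1\{m_{0,\rho}(x)>-A\}\,\PP(|B_{t+1-u}|<y)$. Then $h_u+h_{yy}=0$ and $h+|h_y|\le(1+y)/\sqrt{t+1-u}$. The mass in the statement is at most $2Z_t$, because $\PP(|B_1|<1)>1/2$.

We have $\E Z_t^2=\E Z_\rho^2+\E[\langle Z\rangle_t-\langle Z\rangle_\rho]$, and $Z_\rho^2\le2\int_{I_\rho}h^2e^{-V_\rho}\dd W_\rho$ by Cauchy--Schwarz. Summing over $I$ and using \eqref{eq:ito},
\[
\sum_I\E Z_t^2\ll\frac{q(\rho)}{t+1-\rho}+\int_\rho^t\frac{q(u)}{t+1-u}\,\dd u ,
\]
where, by \eqref{eq:killed} for $u\ge1$ and trivially for $u\le 1$,
\[
q(u)=\E\big[(1+B_u-b)^2e^{-B_u};\,B_u>b,\ \uB_{0,u}>-A-1\big]\ll\frac{(1+|j|)e^{-j}}{(1+u)^{3/2}} .
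\]
Splitting at $t/2$ bounds the left side of the lemma by a constant times $(1+|j|)e^{-j}\big((1+\rho)^{-1/2}+t^{-1/2}\log t\big)$, which suffices.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Both theorems follow from an estimate on a block of frequencies.

\begin{proposition}\label{prop:block}
Fix $\kappa,L,A$. There is a constant $C$ with the following property. Let $\e>0$ be small and $t$ large. On $\Omega$, outside an event of probability $O\big((s_L(t)+\log^2t)^{-1/2}\big)$, the following hold for all $\varphi\in\Phi(\kappa,L)$ and all $n$ with $|\log n-t|\le\e t$.
\begin{enumerate}
\item[(a)] $|c_n(\varphi)|\le(\|\mu\|+C\e)\Psi(t)$.
\item[(b)] There is a real-analytic $\psi$ with $\|\psi\|_\infty,\|\psi'\|_\infty\le1/t$ and $[\psi]_r\le(rL(r))^r/t$ for all $r>1$, such that
\[
|c_n(\varphi+\psi)|\geq(\|\mu\|-C\e)\Psi(t).
\]
\end{enumerate}
\end{proposition}

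\begin{proof}[Proof of Theorem \ref{thm:sharp} assuming Proposition \ref{prop:block}]
For $\varphi(x)=x$, the phase $\varphi+\psi$ in (b) belongs to $\Phi(\kappa,L)$. Take $t=\log n$, and let $n\to\infty$, then $\e\to0$, then $A\to\infty$. This gives convergence in probability.

Under \eqref{eq:test}, the exceptional probabilities are summable along $t_j=(1+\e)^j$. Also $\Psi(u)=(1+O(\e))\Psi(t_j)$ for $u\in[t_j,t_{j+1}]$. Borel--Cantelli then gives almost sure convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:block}]
For (i), choose a positive nondecreasing $H_1=o(H)$ with $\int\dd x/H_1<\infty$. One may take $1/H_1(x)=\sum_i1/H(x\vee x_i)$, with $x_i\to\infty$ fast enough. Necessarily $H_1(x)/x\to\infty$. So every Gevrey phase lies, for some integer $K\geq2$, in the class with $\kappa=K$ and $L(r)=K\exp(H_1(\log r)^2)$. For this class,
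\[
\sqrt t\wedge H_1(\tfrac12\log t)^2\le s_L(t)\le1+\log K+H_1(\log t)^2 .
\]
Thus \eqref{eq:test} holds and $\Psi(t)\ll H_1(\log t)/\sqrt t$. Theorem \ref{thm:sharp} gives (i); for its last sentence take $H(x)=1+x^2$.

Next consider the countably many classes with $\kappa=K$, $L=K$ on $(1,r']$ and $L=\infty$ beyond $r'$, where $K\geq 2$ is an integer and $r'>1$ is rational. Here \eqref{eq:test} holds and $\Psi(t)\to\Lambda(1/r')$. Almost surely, then, every $C^{r'}$ phase has $\limsup|c_n(\varphi)|\le\Lambda(1/r')\|\mu\|$. Letting $r'\uparrow\infty$ gives the first claim of (ii). Letting $r'\uparrow r$ gives the upper bound in (iii), which is trivial for $r=1$.

For the lower bounds, apply (b) and Borel--Cantelli to the same classes. Almost surely, the following holds for every smooth phase $\varphi$, rational $r'>1$ and $\delta>0$. For all large $n$, there is a smooth $\psi$ with $\|\psi\|_{C^{r'}}\le\delta$ and $|c_n(\varphi+\psi)|\geq(\Lambda(1/r')-\delta)\|\mu\|$.

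Let $r_j>1$ be rational, $\varphi_0(x)=x$ and $n_0=1$. Inductively choose an arbitrarily large $n_j>n_{j-1}$ and a phase $\varphi_j=\varphi_{j-1}+\psi_j$ with
\[
\|\psi_j\|_{C^{r_j}}\le\frac{2^{-j-1}}{n_{j-1}},\qquad|c_{n_j}(\varphi_j)|\geq\big(\Lambda(1/r_j)-2^{-j}\big)\|\mu\| .
\]
The limit $\varphi$ has $\varphi'\geq1/2$ and $n_j\|\varphi-\varphi_j\|_\infty\le2^{-j}$. Therefore
\[
|c_{n_j}(\varphi)|\geq\big(\Lambda(1/r_j)-2^{1-j}\big)\|\mu\| .
\]
If $r_j\downarrow r$, then $\varphi\in C^r$, which proves (iii). If $r_j=j+1$, then $\varphi\in C^\infty$ and $|c_{n_j}(\varphi)|\gg j^{-1/2}\|\mu\|$ for large $j$. Choosing $n_j$ with $\delta_{n_j}\le1/j$ completes (ii).
\end{proof}

\section{Proof of Proposition \ref{prop:block}}\label{sec:block}

\subsection{Initial reductions}
Fix $\theta\in(0,1)$. For $0\le s\le\theta t$ and $|\beta|\le2$, define the barrier
\begin{equation}\label{eq:b}
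b=\beta\log t-\log W_t(I)\qquad\text{on each }I\in\I_s .
\end{equation}
The light and heavy parts of $D$ are $\nu=\nu^{t,b}$ and $\eta=D-\nu$. Put
\[
\sigma=s+\log^2t .
\]
A random variable $Z$, depending on $(t,s,\beta)$, is \emph{negligible} if for every $\delta>0$,
\[
\PP\big(\Omega\cap\{|Z|>\delta\sqrt{\sigma/t}\}\big)=O_\delta(\sigma^{-1/2})
\]
as $t\to\infty$, uniformly in $s$ and $\beta$. Finite sums of negligible variables are negligible. By Markov's inequality,
\begin{equation}\label{eq:markov}
\E[|Z|;\Omega]\ll t^{-1/2}\quad\Longrightarrow\quad Z\text{ is negligible.}
\end{equation}
In particular, $\|W_t\|$ is negligible. We need three propositions.

\begin{proposition}\label{prop:light}
Fix $\kappa,L$ and $\e\in(0,1/8)$. Let $\beta=2$, $t\le\tau\le2t$ and $s\geq s_L(\tau)+2\log t$. The following are negligible:
\begin{enumerate}
\item[(a)] the supremum of $|\int e^{in\varphi}\dd\nu|$ over $\varphi\in\Phi(\kappa,L)$ and $(1+\e)t\le\log n\le\tau-\e t$;
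\item[(b)] the supremum of $\nu(U)$ over Borel sets $U$ meeting at most $25t^2$ cells of $\I_t$ inside each $I\in\I_s$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:heavy}
If $\beta\geq0$ or $s>\log^3t$, then
\[
\|\eta\|-\Big(\Lambda(s/t)+\frac{\beta\log t}{\sqrt{\pi t}}\Big)\|D\|
\]
is negligible.
\end{proposition}

\begin{proposition}\label{prop:align}
Fix $\gamma\in(0,1/10)$. Let $\beta=-2$ if $s>\log^3t$, and $\beta=2-5\gamma$ otherwise. Let $w=1$ if $s=0$, and $w=e^{-s}t^{-2}$ otherwise. There is a random set $\X$, with at most $t^2$ points in each $I\in\I_s$, such that:
\begin{enumerate}
\item[(a)] $\eta([0,1]\setminus U)$ is negligible, where $U$ is the $3e^{-t}$-neighbourhood of $\X$;
\item[(b)] for every $\vartheta:\X\to\R$ there is an entire function $f$, real on $\R$, with $|f|\le e^{4\gamma t}$ on the complex $w$-neighbourhood of $[0,1]$, and $|e^{if}-e^{i\vartheta}|\le3t^{-1/2}$ on $\X$.
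\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:block} assuming Propositions \ref{prop:light}--\ref{prop:align}]
Fix $\theta$ strictly between $\lim s_L(t)/t$ and $1$, and put $\gamma=\e/10$. We use two decompositions $D=\nu_i+\eta_i$, with parameters
\begin{align*}
t_1&=(1-2\e)t,& s_1&=(1+2\e)s_L(t)+(\log t)^{3/2},\\
t_2&=(1+2\e)t,& s_2&=\big((1-2\e)s_L(t)-(\log t)^{3/2}\big)_+ .
\end{align*}
We take $\beta_1=2$, and $\beta_2$ as in Proposition \ref{prop:align}. For small $\e$ and large $t$ we have $s_i\le\theta t_i$, $\sigma_i\asymp s_L(t)+\log^2t$ and $\sqrt{\sigma_i/t_i}\asymp\Psi:=\Psi(t)$. Moreover,
\[
\Lambda(s_i/t_i)+\frac{\beta_i\log t_i}{\sqrt{\pi t_i}}=(1+O(\e))\Psi .
\]
This includes the case $\beta_2=-2$, where $\log t/\sqrt t=o(\Psi)$.

Apply Proposition \ref{prop:light} to the first decomposition, with $\tau=t_2$ and the class $\Phi'=\Phi(2\kappa,2L)$. Its hypothesis holds because $s_{2L}(t_2)\le(1+2\e)s_L(t)+\log2$, and its frequency range contains our block. Apply Proposition \ref{prop:align} to the second decomposition, and Proposition \ref{prop:heavy} to both. After removing an event of the allowed probability, all the negligible quantities are at most $\e\Psi$ in modulus.

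The set $U$ meets at most $6t_2^2\le25t_1^2$ cells of $\I_{t_1}$ in each cell of $\I_{s_1}$. Hence
\[
\eta_1(U)=D(U)-\nu_1(U)\geq\eta_2(U)-\e\Psi\geq\|\eta_2\|-2\e\Psi .
\]
Both $\|\eta_1\|$ and $\|\eta_2\|$ equal $(\|D\|+O(\e))\Psi$. It follows that $\eta_1(U)=(\|D\|+O(\e))\Psi$ and $\eta_1([0,1]\setminus U)=O(\e)\Psi$. Consequently, for $n$ in the block,
\begin{equation}\label{eq:reduce}
\sqrt\pi\,c_n(\varphi)=\int_Ue^{in\varphi}\dd\eta_1+O(\e)\Psi\qquad\text{for all }\varphi\in\Phi' .
\end{equation}
This proves (a).

For (b), let $f$ correspond to $\vartheta=-n\varphi$, and put $\psi=f/n$. On the $w$-neighbourhood of $[0,1]$ we have $|\psi|\le\zeta:=e^{-t_1-\e t/2}$. Cauchy's estimates give $\|\psi^{(j)}\|_\infty\le\zeta j!w^{-j}$. Interpolating between consecutive derivatives gives $[\psi]_r\le2\zeta(r/w)^r$.

Since $s_L(t_1)\geq(1-2\e)s_L(t)$, we have $w\geq e^{-s_L(t_1)}$. Thus $w^{-1}\le e^{t_1}$ and $w^{-r}\le e^{t_1}L(r)^r$, which gives the stated bounds on $\psi$. In particular $\varphi+\psi\in\Phi'$. Finally, on $U$,
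\[
|e^{in(\varphi+\psi)}-1|\le3t_2^{-1/2}+6\kappa ne^{-t_2}=o(1),
\]
so \eqref{eq:reduce} gives the lower bound.
\end{proof}

\subsection{The oscillatory part}

\begin{proof}[Proof of Proposition \ref{prop:light}]
We may assume $\varphi(0)=0$. We first discretize the phases on each $I\in\I_s$. There is $r\in(1,\tau]$ with $\tau/r+\log L(r)\le s_L(\tau)+2$, because replacing an $r>\tau$ by $\tau$ costs at most $1$. Then $rL(r)|I|\le e^{-\tau/r}$. By Taylor's theorem, $n\varphi$ is within $ne^{-\tau}\le e^{-\e t}$ on $I$ of a polynomial of degree at most $2t$.

In the uniform norm on $I$, these polynomials lie in a ball of radius $2\kappa e^{2t}$ in a space of dimension at most $2t+1$. This ball is covered by $(1+16\kappa te^{2t})^{2t+1}$ balls of radius $1/(4t)$. Hence there is a deterministic family of at most $e^{5t^2}$ continuous unimodular functions which approximates every $e^{in\varphi}$ within $1/t$ on $I$. We include the constant $1$ in this family.

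Write $\nu_t=(V_t-b)_+W_t$. Apply Proposition \ref{prop:exp}, with $z=6t^2$, to the real and imaginary parts of these functions. Here $e^{-b}z=6W_t(I)$. Outside probability $4e^{s-t^2}$, we obtain for all $I$, $n$ and $\varphi$ that
\begin{equation}\label{eq:net}
\nu_t(I)\ll D(I)+W_t(I),\qquad
\Big|\int_Ie^{in\varphi}\dd(\nu-\nu_t)\Big|\ll W_t(I)+\frac{D(I)}t .
\end{equation}

To treat $\nu_t$, consider cells $Q\in\I_{(1+\e/2)t}$. Fix $r_0\in(1,2]$ with $L(r_0)<\infty$, and a point $x_Q\in Q$. Comparing $e^{in\varphi}$ with $e^{in\varphi}\varphi'/\varphi'(x_Q)$ gives
\[
\Big|\int_Qe^{in\varphi}\dd x\Big|\ll n^{-1}+|Q|^{r_0}\ll|Q|/t .
\]
The oscillation of $V_t$ on $Q$ is a Gaussian supremum, with mean and maximal standard deviation $O(e^{-\e t/2})$. By Borell--TIS, it is at most $1/t$ on every $Q$, outside probability $e^{-t}$. In that case the density $(V_t-b)_+e^{t-V_t}$ varies on $Q$ by $O\big((\nu_t(Q)+W_t(Q))/(t|Q|)\big)$. Therefore
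\[
\Big|\int_Qe^{in\varphi}\dd\nu_t\Big|\ll\frac{\nu_t(Q)+W_t(Q)}t .
\]
Together with \eqref{eq:net}, this bounds the supremum in (a) by $O(\|W_t\|+\|D\|/t)$, which is negligible.

For (b), let $Q\in\I_t$. By Cauchy--Schwarz,
\[
\nu_t(Q)^2\le2\int_Q(V_t-b)_+^2e^{-V_t}\dd W_t\ll e^{-b}W_t(Q).
\]
Proposition \ref{prop:exp} then gives $\E[\nu(Q)^2\mid\F_t]\ll e^{-b}W_t(Q)$. Every admissible $U$ satisfies
\[
\nu(U)\le\sum_{I\in\I_s}\Big(25t^2\sum_{Q\subset I}\nu(Q)^2\Big)^{1/2}.
\]
Since $t^2e^{-b}=W_t(I)$, the right side has conditional mean $O(\|W_t\|)$. Now use \eqref{eq:W} and \eqref{eq:markov}.
\end{proof}

\subsection{Dominant contribution}
Write $m=m_{s,t}$. The first lemma produces the arcsine law.

\begin{lemma}\label{lem:lln}
The variables
\[
\sqrt\sigma\Big(\|W_t\|-\frac{\|D\|}{\sqrt{\pi t}}\Big)\qquad\text{and}\qquad\int m\,\dd W_t-\Lambda(s/t)\|D\|
\]
are negligible. In particular, the product of $\|W_t\|$ with any deterministic factor $o(\sqrt\sigma)$ is negligible.
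\end{lemma}

\begin{proof}
Put $\rho=\sigma^{9/10}$ and $j=\frac13\log\rho-A$. For $u\geq\rho$, let $\widetilde W_u$ be the restriction of $W_u$ to $\{m_{0,\rho}>-A,\ m_{\rho,u}>j\}$. It equals $W_u$ on $\Omega$. Put $s'=s\vee\rho$, and let $F$ be either $\sqrt\sigma$ or $m_{s',t}-j$. We study $Z=\int F\,\dd\widetilde W_t$.

\emph{Concentration.} Since $m_{s',t}\le V_{s'}$ and $s'\le\sigma$, the bound \eqref{eq:ballot} gives
\[
\E\int(F-\sigma^{3/5})_+\,\dd\widetilde W_t\ll t^{-1/2}.
\]
By \eqref{eq:var} and Lemma \ref{lem:second},
\[
\E\operatorname{Var}\Big(\int(F\wedge\sigma^{3/5})\,\dd\widetilde W_t\,\Big|\,\F_\rho\Big)\ll\frac{\sigma^{6/5}}t\,\rho^{-5/6}\log^2\rho\ll\frac\sigma t\,\sigma^{-1/2}.
\]
Markov's and Chebyshev's inequalities show that $Z-\E[Z\mid\F_\rho]$ is negligible.

\emph{The conditional mean.} By the Markov property, $\E[Z\mid\F_\rho]=\int G(V_\rho-j)\,\dd\widetilde W_\rho$ for a deterministic function $G$. We claim that
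\begin{equation}\label{eq:G}
G(y)=\big(c+o(\sqrt{\sigma/t})\big)y+O(y^2/\sqrt t),
\end{equation}
where $c=\sqrt{\sigma/(\pi t)}$ in the first case and $c=\Lambda(s/t)$ in the second. In the first case $G(y)=\sqrt\sigma\,\PP(|B_{t-\rho}|<y)$, and \eqref{eq:G} is immediate.

In the second case, put $p=s'-\rho$ and $q=t-s'$. Consider the odd function
\[
g(z)=\int_0^z\PP(|B_q|<|v|)\,\dd v .
\]
For $z>0$ it equals $\E(z+\uB_{0,q})_+$. By reflection,
\[
G(y)=\E\big[g(y+B_p);\,\uB_{0,p}>-y\big]=\E\,g(y+B_p).
\]
Thus $G(0)=0$, and $G'$ is Lipschitz with constant $(\pi q)^{-1/2}\ll t^{-1/2}$. For an independent copy $B'$ of $B$, rotation invariance of the standard planar Gaussian gives
\[
G'(0)=\PP(|B'_q|<|B_p|)=\Lambda\Big(\frac p{p+q}\Big)=\Lambda(s/t)+O(\sqrt{\rho/t}).
\]
This proves \eqref{eq:G}.

\emph{Conclusion.} Let $\widetilde D=\int(V_\rho-j)\,\dd\widetilde W_\rho$. On $\Omega$ we have $\widetilde D=\|\nu_\rho^{\rho,j}\|$ and $D=\nu^{\rho,j}$. By Proposition \ref{prop:exp} and \eqref{eq:W},
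\[
\E[(\widetilde D-\|D\|)^2;\Omega]\ll e^{-j}\rho^{-1/2}\ll\sigma^{-3/4}.
\]
So $\sqrt{\sigma/t}\,(\widetilde D-\|D\|)$ is negligible. Since $\sqrt\rho=\sigma^{0.45}$, the Gaussian tail of $B_\rho$ shows that $\int(V_\rho-j)^2\dd\widetilde W_\rho$ is at most $\sigma^{0.48}\widetilde D$ plus a variable of bounded mean. By \eqref{eq:G}, $Z-c\|D\|$ is therefore negligible.

The first case proves the claims about $\|W_t\|$. Since $j=o(\sqrt\sigma)$, the second case shows that $\int m_{s',t}\,\dd W_t-\Lambda(s/t)\|D\|$ is negligible. This finishes the proof if $s\geq\rho$. If $s<\rho$, use $\Lambda(s/t)=o(\sqrt{\sigma/t})$ and the bounds $-A\le m\le m_{s',t}$, valid on $\Omega$.
\end{proof}

We next compare $m$ with the barrier. On each $I\in\I_s$, put
\[
Y_I=\sqrt t\,W_t(I),\qquad\ell=-\log Y_I,\qquad\text{so that }b=\ell+(\beta+\tfrac12)\log t .
\]
For nonnegative functions $F$ of the field and of a point, define
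\[
\Q[F]=\sqrt t\;\E\Big[\int F\,\dd W_t;\,\Omega_t\Big].
\]
By \eqref{eq:W}, $\Q$ is a measure of bounded mass.

\begin{lemma}\label{lem:compare}
We have $\Q[\ell^2+m^2]\ll\sigma^2$ and $\Q(|\ell-m|>\sigma^{2/5})\ll\sigma^{-2}$.
\end{lemma}

\begin{proof}
On $\Omega_t$ we have $-A<m\le V_s$. So \eqref{eq:ballot} gives $\Q[m^2]\ll\sigma^{3/2}$ and $\Q(m>\sigma)\ll\sigma^{-2}$. Lemma \ref{lem:second} gives $\sum_I\E[Y_I^2;\Omega_t]\ll1$. The bound on $\Q[\ell^2]=\sum_I\E[Y_I\log^2Y_I;\Omega_t]$ then follows from
\[
y\log^2y\ll y^2+(1+s)^2y+e^{-s}.
\]

Put $\Delta=\sigma^{2/5}$. Fix an integer $j\in[-A,\sigma]$, and consider the points with $j<m\le j+1$. If $\ell<m-\Delta$, then $Y_I>e^{\Delta-j-1}$. By Cauchy--Schwarz, the $\Q$-measure of these points is at most
\[
\Big(t\sum_I\E\big[W_t(I\cap\{m>j\})^2;\Omega_t\big]\Big)^{1/2}\Big(\sum_I\PP\big(Y_I>e^{\Delta-j-1},\,\Omega_t\big)\Big)^{1/2}.
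\]
By Lemma \ref{lem:second} and Markov's inequality, this is $\ll(\sigma e^{-\Delta})^{1/2}$.

If instead $\ell>m+\Delta$, then $Y_I<e^{-j-\Delta}$. If the point is outside $R_t$, then \eqref{eq:regular} also gives $\sup_uW_u(I)\geq e^{-j-1-\omega}$. By Doob's inequality, this has probability at most $|I|e^{j+1+\omega}$. Such points therefore have $\Q$-measure at most $e^{1+\omega-\Delta}$.

Sum over $j$, recall that $\omega\le\sigma^{1/3}$, and use Lemma \ref{lem:rough} for $R_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:heavy}]
Let $b_0=\frac12\log(t/\sigma)$. By Lemma \ref{lem:hit}, we may remove from $\Omega$ an event of probability $O(\sigma^{-1/2})$ and assume that $V_u>b_0$ for all $u\geq t$. Then $\eta=\nu^{t,b_0}-\nu^{t,b\vee b_0}$.

By Proposition \ref{prop:exp} and \eqref{eq:var}, the masses of these two measures have conditional variances $\ll e^{-b_0}\|W_t\|$. On $\Omega_t$, this bound has mean $O(\sqrt\sigma/t)$. By Chebyshev's inequality, $\|\eta\|$ differs negligibly from
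\[
\int\min\big\{(V_t-b_0)_+,\,(b-b_0)_+\big\}\,\dd W_t .
\]

Now $b-b_0=\ell+\beta\log t+\frac12\log\sigma$. Lemma \ref{lem:compare} and Cauchy--Schwarz give $\Q[(|\ell-m|-\sigma^{2/5})_+]\ll1$. By \eqref{eq:markov} and Lemma \ref{lem:lln}, we may therefore replace the integrand by
\[
F=\min\big\{(V_t-b_0)_+,\,(m+\beta\log t)_+\big\}.
\]
On $\Omega_t$ we have $V_t\geq m>-A$, so $F-m-\beta\log t=O(\log t)$. If $s>\log^3t$, this error is $o(\sqrt\sigma)$ and its integral is negligible.

If $\beta\geq0$, the error is $O(1)$ unless $V_t-m<3\log t$. By independence of Brownian increments,
\[
\Q(V_t-m<3\log t)\le\sqrt t\;\PP(\uB_{0,\theta t}>-A)\,\PP(B_t-\uB_{\theta t,t}<3\log t)\ll\frac{\log t}{\sqrt t}.
\]
So the integral of the error is again negligible. In both cases, Lemma \ref{lem:lln} applied to $\int(m+\beta\log t)\,\dd W_t$ completes the proof.
\end{proof}

\section{Aligning the heavy part}\label{sec:align}

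It remains to prove Proposition \ref{prop:align}. We distinguish two cases, and define an intermediate scale $\rho$ in each:
\begin{align*}
\text{(I)}&\quad s>\log^3t,\quad\beta=-2,\quad\rho=s;\\
\text{(II)}&\quad s\le\log^3t,\quad\beta=2-5\gamma,\quad\rho=t^\gamma .
\end{align*}
Put $T=t^4$ and $N=t^{2-4\gamma}$. Throughout, $Q\subset J\subset I$ are cells of $\I_t$, $\I_\rho$ and $\I_s$ respectively.

\subsection{Locating the heavy mass}
Call $Q$ \emph{marked} if $\max_{t\le u\le T}W_u(Q)\geq e^{-b-\omega}$. By Doob's inequality,
\begin{equation}\label{eq:mark}
\PP(Q\text{ is marked}\mid\F_t)\le e^{b+\omega}W_t(Q).
\end{equation}
We discard $Q$ if one of the following holds:
\begin{enumerate}
\item $Q$ is not marked;
\item $Q$ is within $e^{-s}/t$ of an endpoint of $I$, or within $e^{-\rho}/t$ of an endpoint of $J$;
\item we are in case (II), and either $b>\rho^{1/3}$ or $e^bW_t(J)>t^{-2}$;
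\item $J$ contains a marked cell far from $Q$;
\item we are in case (II), and $I$ contains more than $N/2$ marked cells far from $Q$.
\end{enumerate}

\begin{lemma}\label{lem:discard}
The total $\eta$-mass of the discarded cells is negligible.
\end{lemma}

\begin{proof}
We check \eqref{eq:markov} for each rule. On $\Omega$, $\eta$ equals the positive measure
\[
\tilde\eta=\nu^{t,-A}-\nu^{t,b\vee(-A)}.
\]
For $u\geq t$, its conditional mean given $\F_u$ has density at most $(V_u+A)_+$ with respect to $W_u$. The density is also at most $b_++A$ where $m_{t,u}>b$, and everywhere if $u=t$.

\emph{Rule 1.} The marks are $\F_T$-measurable. By \eqref{eq:regular}, every point of an unmarked cell lies in $R_T$ or satisfies $m_{t,T}>b$. On $\Omega_T$, the upper barrier gives $b\le5t$. Conditioning on $\F_T$ and using Lemma \ref{lem:rough}, the mean mass is
\[
\ll t^{-10}+t\,\E[\|W_T\|;\Omega_T]\ll1/t .
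\]

\emph{Rule 2.} These cells are deterministic and have total length $O(1/t)$. Also $\E[D(Q);\Omega]\le\E\,\nu^{0,-A}(Q)=A|Q|$.

For the other rules, let $E_Q$ be an event determined by $\F_t$ and the marks of cells far from $Q$. Put $p=\PP(E_Q\mid\F_t)$ on $Q$. Given $\F_t$, the event $E_Q$ is independent of $\tilde\eta(Q)$. Since $\Q[b^2]\ll\sigma^2$ by Lemma \ref{lem:compare},
\[
\sqrt t\;\E\Big[\sum_Q\eta(Q)\mathbf 1_{E_Q};\Omega\Big]\le\Q[(b_++A)p]\ll\sigma\,\Q[p^2]^{1/2}.
\]
It suffices to show that the right side is bounded. Note that $\sigma\le2\log^3t$ in case (II).

\emph{Rule 3.} Here $p$ is an indicator. First, $\Q(b>\rho^{1/3})\ll\sigma^2\rho^{-2/3}$. If $b\le\rho^{1/3}$ and $e^bW_t(J)>t^{-2}$, then $-\log(\sqrt t\,W_t(J))\le\rho^{2/5}$. By Lemma \ref{lem:compare} with $\rho$ in place of $s$, this forces $m_{\rho,t}\le3\rho^{2/5}$, outside $\Q$-measure $O(\rho^{-2})$. The density bound for the Brownian minimum gives
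\[
\Q(m_{\rho,t}\le3\rho^{2/5})\le\sqrt t\;\PP(\uB_{0,\rho}>-A)\,\frac{3\rho^{2/5}+A}{\sqrt{t-\rho}}\ll\rho^{-1/10}.
\]
Thus $\Q[p^2]\ll t^{-\gamma/10}$.

\emph{Rule 4.} We may restrict to cells not discarded by rule 3. Then $e^bW_t(J)\le t^{-2}$; in case (I) this holds by \eqref{eq:b}. By \eqref{eq:mark}, $p\le e^\omega t^{-2}\ll1/\sigma$.

\emph{Rule 5.} By \eqref{eq:mark} and Markov's inequality, $p\le2e^\omega t^\beta/N=2e^\omega t^{-\gamma}\ll1/\sigma$.
\end{proof}

In each $J$ that still contains a cell, select the leftmost one. Let $\X$ be the set of centers of the selected cells. By rules 1 and 4, every remaining cell is equal or adjacent to a selected cell, so it lies in $U$. Lemma \ref{lem:discard} therefore gives part (a) of Proposition \ref{prop:align}. Each $I$ contains at most one point of $\X$ in case (I), and at most $N$ points in case (II).

\subsection{Absence of integer relations}
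In case (II), one polynomial must align many more points than its degree. This requires a Diophantine property of $\X$. Put $d=\lceil t^{1-2\gamma}\rceil$ and $M=\lceil t^3\rceil$.

\begin{lemma}\label{lem:relations}
In case (II), the following holds on $\Omega$, outside an event of probability $O(e^{-\gamma t/3})$. For all $1\le p\le N$, all distinct $x_1,\dots,x_p\in\X$ and all nonzero integers $a_i$ with $|a_i|\le M$,
\begin{equation}\label{eq:relations}
\max_{1\le j\le d}\Big|\sum_{i=1}^pa_ix_i^j\Big|\geq e^{-\gamma t}.
\end{equation}
\end{lemma}

\begin{proof}
By rule 2, the selected cells are at mutual distance at least $e^{-2\rho}$. By rules 1 and 3, each satisfies $\sup_{u\geq t}W_u(Q)\geq e^{-\rho}$. For any fixed cells with this separation, these events are independent given $\F_{2\rho}$. On $\Omega_{2\rho}$, each has conditional probability at most $e^\rho W_{2\rho}(Q)\le e^{3\rho+A}|Q|$.

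Suppose that the centers of separated cells $Q_1,\dots,Q_p$ violate \eqref{eq:relations} for some $a=(a_i)$. Since $NMde^{-t}\le e^{-\gamma t}$, the box $Q_1\times\dots\times Q_p$ lies in
\[
\mathcal B_a=\Big\{y\in[0,1]^p:\ \min_{i\neq i'}|y_i-y_{i'}|\geq e^{-2\rho},\ \ \max_{1\le j\le d}\Big|\sum_ia_iy_i^j\Big|\le2e^{-\gamma t}\Big\}.
\]
These boxes are disjoint, so the exceptional probability is at most
\begin{equation}\label{eq:union}
\sum_{p\le N}\big(2Me^{3\rho+A}\big)^p\max_a|\mathcal B_a| .
\end{equation}

Let $q=p\wedge d$, and fix $y_{q+1},\dots,y_p$. The map $(y_1,\dots,y_q)\mapsto(\sum_ia_iy_i^j)_{1\le j\le q}$ has a Vandermonde Jacobian. On the corresponding slice of $\mathcal B_a$, its modulus is
\[
q!\prod_{i\le q}|a_i|\prod_{i<i'\le q}|y_i-y_{i'}|\geq q!\,e^{-\rho q^2}.
\]
By B\'ezout's theorem, each value has at most $q!$ preimages with nonzero Jacobian. The image of the slice lies in a cube of side $4e^{-\gamma t}$. The area formula and Fubini's theorem give
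\[
|\mathcal B_a|\le(4e^{-\gamma t})^qe^{\rho q^2}.
\]
Since $N\le d^2$, both $p$ and $q^2$ are at most $qd$. As $\rho d\ll t^{1-\gamma}$, each term of \eqref{eq:union} is at most $\exp\big(q(-\gamma t+O(t^{1-\gamma}))\big)\le e^{-\gamma t/2}$.
\end{proof}

Whenever the conclusion of Lemma \ref{lem:relations} fails in case (II), we redefine $\X$ to be empty. This does not affect part (a) of Proposition \ref{prop:align}.

\subsection{Construction of the function}\label{sec:build}
Fix $\vartheta:\X\to\R$. We first find, for each $I\in\I_s$, a real polynomial $P_I$ such that
\begin{equation}\label{eq:poly}
\max_{|z|\le2}|P_I(z)|\le\tfrac12e^{4\gamma t},\qquad|e^{iP_I}-e^{i\vartheta}|\le2t^{-1/2}\ \text{ on }\X\cap I .
\end{equation}
In case (I), or if $\X\cap I$ is empty, a constant in $[0,2\pi]$ will do.

Otherwise, let $\X\cap I=\{x_1,\dots,x_p\}$. On an auxiliary probability space, let $P(x)=\sum_{j=1}^d\xi_jx^j$, where the $\xi_j$ are independent centered Gaussians of variance $e^{4\gamma t}$. Write $\mathbf E$ for the expectation over them, and put $y_l=P(x_l)-\vartheta(x_l)$. Let $a\in\mathbb Z^p$ be nonzero, with $\max|a_l|\le M$. Applying \eqref{eq:relations} to the support of $a$ gives
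\begin{equation}\label{eq:char}
\big|\mathbf E\,e^{i\sum_la_ly_l}\big|\le\exp\big(-\tfrac12e^{2\gamma t}\big).
\end{equation}

Let $F_M(y)=\sum_{|a|<M}(1-|a|/M)e^{iay}\geq0$ be the Fej\'er kernel, and set
\[
\Pi=\prod_{l\le p}F_M(y_l),\qquad\Sigma=\sum_{l\le p}(1-\cos y_l).
\]
As trigonometric polynomials in $(y_l)$, both $\Pi$ and $\Pi\Sigma$ have degree at most $M$ in each variable. Their constant terms are $1$ and $p/M\le1/t$ respectively. For each, the moduli of the coefficients sum to at most $2pM^p\le e^{t^3}$. By \eqref{eq:char},
\[
\mathbf E\,\Pi=1+o(1),\qquad\mathbf E[\Pi\Sigma]\le(1+o(1))/t .
\]
The event $\max_j|\xi_j|>e^{3\gamma t}$ has probability at most $2d\exp(-\frac12e^{2\gamma t})$, so it contributes $o(1)$ to $\mathbf E\,\Pi$. Some realization therefore has both $\max_j|\xi_j|\le e^{3\gamma t}$ and $\Sigma\le2/t$. Since $d=o(t)$, it satisfies \eqref{eq:poly}.

If $s=0$, we take $f=P_{[0,1]}$. Otherwise we glue the polynomials by setting
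\[
f=\sum_{I\in\I_s}\chi_IP_I,\qquad\chi_I(z)=\frac1{w\sqrt{2\pi}}\int_Ie^{-(z-y)^2/(2w^2)}\,\dd y .
\]
For $|\operatorname{Im}z|\le w$ we have $\sum_I|\chi_I(z)|\le e^{1/2}\le2$, which gives the required bound on $|f|$. By rule 2, a point $x\in\X\cap I$ is at distance at least $tw$ from the endpoints of $I$. Hence
\[
\sum_{I'\neq I}\chi_{I'}(x)\le1-\chi_I(x)\le2e^{-t^2/2},
\]
and so $|f(x)-P_I(x)|\le2e^{4\gamma t-t^2/2}\le t^{-1/2}$. With \eqref{eq:poly}, this proves part (b) and completes the proof of Proposition \ref{prop:align}. \qed

\begin{thebibliography}{99}

\bibitem{ACWW} A.~Algom, Y.~Chang, M.~Wu and Y.-L.~Wu, \emph{Van der Corput and metric theorems for geometric progressions for self-similar measures}, arXiv:2401.01120.

\bibitem{AH} L.-P.~Arguin and J.~Hamdan, \emph{On the Fourier coefficients of critical Gaussian multiplicative chaos}, arXiv:2510.24424.

\bibitem{BJ} H.~Bohr and B.~Jessen, \emph{One more proof of Kronecker's theorem}, J. London Math. Soc. 7 (1932).

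\bibitem{CCFG1} Y.~Cai, B.~Chen, X.~Fang and F.~Guo, \emph{Critical Gaussian multiplicative chaos on the circle is Rajchman}, arXiv:2608.28328.

\bibitem{CCFG2} Y.~Cai, B.~Chen, X.~Fang and F.~Guo, \emph{Fourier asymptotics of critical Gaussian multiplicative chaos on the circle}, arXiv:2610.05985.

\bibitem{DRSV1} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas, \emph{Critical Gaussian multiplicative chaos: convergence of the derivative martingale}, Ann. Probab. 42 (2014).

\bibitem{DRSV2} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas, \emph{Renormalization of critical Gaussian multiplicative chaos and KPZ relation}, Comm. Math. Phys. 330 (2014).

\bibitem{GV} C.~Garban and V.~Vargas, \emph{Harmonic analysis of Gaussian multiplicative chaos on the circle}, arXiv:2311.04027.

\bibitem{Kahane} J.-P.~Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985).

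\bibitem{Kaufman} R.~Kaufman, \emph{A functional method for linear sets}, Israel J. Math. 5 (1967).

\bibitem{Lacoin} H.~Lacoin, \emph{Critical Gaussian multiplicative chaos revisited}, arXiv:2209.06683.

\bibitem{MP} P.~Maillard and M.~Pain, \emph{1-stable fluctuations in branching Brownian motion at critical temperature I: the derivative martingale}, Ann. Probab. 47 (2019).

\bibitem{Pitman} J.~W.~Pitman, \emph{One-dimensional Brownian motion and the three-dimensional Bessel process}, Adv. in Appl. Probab. 7 (1975).

\bibitem{Wong} M.~D.~Wong, \emph{Power variations of critical Gaussian multiplicative chaos and their spectral applications}, arXiv:2609.35681.

\end{thebibliography}

\end{document}
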